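\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\bphi}{{\bm{\phi}}}
\newcommand{\bp}{{\mathbf{p}}}
\newcommand{\bq}{{\mathbf{q}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\TP}{\mathrm{TP}_r}

\title{Total positivity of the generic rooted-forest polynomials:\\[2mm]
       A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a forest of rooted labeled trees, give weight $x$ to each tree, $y$ to each
improper edge, and $m!\,\phi_m$ to each vertex having $m$ proper children.
Sokal proved that Toeplitz-total positivity of $\bphi$ implies the
coefficientwise total positivity of a triangular matrix and a Hankel matrix
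formed from the resulting polynomials. We give a short, self-contained proof,
valid for every order of total positivity and over every partially ordered
commutative ring. Cutting a single edge gives a recurrence for the polynomials.
The recurrence can be carried out by column operations that preserve total
positivity, and these operations build first the triangular matrix and then the
Hankel matrix.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification codes:}
05A15 (Primary); 05A19, 05C05, 15B48 (Secondary).

\section{Introduction and statement of results}

By a classical refinement of Cayley's formula, the forests of rooted trees on
$[n]=\{1,\ldots,n\}$, counted with a weight $x$ per tree, are enumerated by
$x(x+n)^{n-1}$. Shor \cite{Shor} and Dumont and Ramamonjisoa \cite{DR} refined
the count of trees by a further statistic, which leads to the Ramanujan
polynomials \cite{Zeng}. Call the edge from a parent $i$ to a child $j$
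\defn{proper} if $i$ is smaller than every vertex of the subtree rooted at $j$,
and \defn{improper} otherwise. In the first case $j$ is a \defn{proper child}
of $i$.

Following Sokal \cite{Sokal}, we take the \defn{weight} of a forest to be the
product of a factor $y$ for every improper edge and a factor $m!\,\phi_m$ for
every vertex with exactly $m$ proper children ($m\ge0$). The
\defn{generic rooted-forest polynomial} $f_{n,k}=f_{n,k}(y,\bphi)$ is the total
weight of the forests on $[n]$ that consist of $k$ trees. Put
\begin{equation}
   F_n \;=\; \sum_{\ell=0}^n f_{n,\ell}\,x^\ell ,
   \qquad
   F_{n,k} \;=\; \sum_{\ell=k}^n \binom{\ell}{k} f_{n,\ell}\,x^{\ell-k} .
\end{equation}
For instance, when $\phi_0=1$ we have $F_0=1$, $F_1=x$,
$F_2=x^2+(\phi_1+y)x$ and
\[
   F_3 \;=\; x^3+3(\phi_1+y)\,x^2+(\phi_1^2+2\phi_2+4\phi_1y+3y^2)\,x .
\]

A matrix is \defn{totally positive of order $\bm r$} ($\TP$) when each of its
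minors of size at most $r$ is nonnegative. A polynomial counts as nonnegative
when all its coefficients are nonnegative. Our purpose is to give a short proof
of the main result of \cite{Sokal}:

\begin{theorem}[{Sokal \cite[Theorem~1.4]{Sokal}}]\label{thm.main}
Let $1\le r\le\infty$, and let $\phi_0,\phi_1,\ldots$ be elements of a partially
ordered commutative ring $R$ such that the Toeplitz matrix
$(\phi_{i-j})_{i,j\ge0}$ is $\TP$, where $\phi_m=0$ for $m<0$. Then the
following matrices are $\TP$ in the coefficientwise order on $R[x,y]$:
\begin{itemize}
  \item[(a)] the lower-triangular matrix $(F_{n,k})_{n,k\ge0}$;
  \item[(b)] the Hankel matrix $(F_{n+n'})_{n,n'\ge0}$;
  \item[(c)] the Hankel matrix $(f_{n+n'+1,1})_{n,n'\ge0}$.
\end{itemize}
\end{theorem}

The proof in \cite{Sokal} has four stages. Three identities among the
exponential generating functions of three families of trees yield a differential
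equation. The theory of exponential Riordan arrays converts this equation into a
production matrix. An identity of P\'etr\'eolle and Sokal \cite{PS} evaluates
the conjugate of that matrix by the binomial matrix. Finally, two general
theorems on production matrices are applied; the one needed for (b) rests on a
factorization of the Hankel matrix that involves the transposed production
matrix.

Production matrices and Riordan arrays are also the tools of the sequel
\cite{CS} and of Zhu's related papers \cite{Zhu21,Zhu22}. Other methods reach
special cases. Gilmore \cite{Gilmore} used planar networks to prove (a) for the
unweighted forest numbers and for a $q$-analogue of them. Zhu \cite{Zhu26} has
recently obtained, by probabilistic methods, a criterion for real sequences; it
shows that (b) and (c) are equivalent when $r=\infty$ and $y,\bphi$ take fixed
real values.

Our proof needs no exponential generating functions, Riordan arrays, conjugation
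identity or Hankel factorization. The only result it quotes is the Cauchy--Binet
formula. Write $\partial=\partial/\partial x$, and consider the operators
\begin{equation}\label{eq.operators}
   x , \qquad
   (1-y\partial)^{-1}=\sum_{j\ge0}y^j\partial^j , \qquad
   \Phi(\partial)=\sum_{m\ge0}\phi_m\partial^m
\end{equation}
on $R[x,y]$, the first being multiplication by $x$. In Section~\ref{sec.prelim}
we show that each of them acts on Taylor coefficients by column operations that
preserve total positivity. In Section~\ref{sec.rec} we show, by cutting one
edge, that their product sends $F_n$ to $F_{n+1}$. In Section~\ref{sec.proof} we
deduce (a) by adding one row at a time, and (b) by adding one column at a time.
Section~\ref{sec.connection} records two by-products, one of which is the main
positivity theorem of \cite{CS}.

Several ingredients come from earlier work. Decomposing a tree at its smallest
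vertex is Zeng's idea, presented in \cite[Section~7]{DR}. Recurrences of the
form $p_{n+1}=xA(\partial)p_n$ go back to Mullin and Rota \cite{MR}, and ours is
the operator form of the production matrix found in \cite[Section~4.4]{Sokal}.
That matrices such as $(F_{n,k})$ are normalized Wronskians is noted in
\cite[Section~2.4]{DDPS}. Treating the factors of a recurrence separately is
close to Zhu's use of binomial-total positivity \cite[Section~2]{Zhu22}, and the
induction on rows in (a) is the standard one \cite{Aigner,Zhu13,Sokal}. The two
steps that we have not seen elsewhere are the one-edge proof of the recurrence
and the direct passage from (a) to (b) through the matrices \eqref{eq.M}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Partially ordered rings and column operations}

A \defn{partially ordered commutative ring} is a commutative ring with a
distinguished set of nonnegative elements. This set contains $0$ and $1$, is
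closed under sums and products, and contains both $a$ and $-a$ only for $a=0$.
If $R$ is such a ring, then so is $R[x,y]$ with the coefficientwise order.

We write $[\,C\mid W\,]$ for two matrices placed side by side. The following
classical operations preserve the property $\TP$.
\begin{itemize}
\item[(C1)] \emph{Inserting a copy of a column next to that column.}
  Every minor of the new matrix is zero or an old minor.
\item[(C2)] \emph{Replacing a column $u$ by $au+bv$, where $v$ is an adjacent
  column and $a,b\ge0$.}
  A minor that uses the new column is $a$ times an old minor plus $b$ times a
  determinant with $v$ in place of $u$. That determinant either has two equal
  columns or, by adjacency, is an old minor.
\item[(C3)] \emph{Replacing $[\,C\mid W\,]$ by $[\,C\mid WA\,]$, where $A$ is
  $\TP$, $C$ is finite, and $W$ has finitely many nonzero columns.}
  This is right multiplication by the block-diagonal matrix
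  $\operatorname{diag}(I,A)$. Each minor of the latter is $0$, $1$, or a minor
  of $A$ of no greater size, so the Cauchy--Binet formula applies.
\end{itemize}

\subsection{A lemma on Taylor matrices}

Define the Taylor coefficients $p^{[k]}\in R[x,y]$ of a polynomial $p\in R[x,y]$
by
\[
   p(x+t,y)\;=\;\sum_{k\ge0}p^{[k]}\,t^k ,
\]
and put $p^{[-1]}=0$. Thus $p^{[0]}=p$, and $F_n^{[k]}=F_{n,k}$ by the binomial
theorem. Multiplying the expansion by $x+t$, or differentiating it $m$ times
with respect to $t$, gives
\begin{equation}\label{eq.rules}
   (xp)^{[k]} \;=\; x\,p^{[k]}+p^{[k-1]} ,
   \qquad
   (\partial^m p)^{[k]} \;=\; \frac{(k+m)!}{k!}\;p^{[k+m]} .
\end{equation}
For a finite column vector $\bp$ of polynomials we apply all operations
entrywise, and we define its \defn{Taylor matrix} to be
\[
   W(\bp)\;=\;\bigl[\,\bp^{[0]}\mid\bp^{[1]}\mid\bp^{[2]}\mid\cdots\,\bigr] .
\]

\begin{lemma}[Action on Taylor matrices]\label{lemma.taylor}
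Assume that $(\phi_{i-j})_{i,j\ge0}$ is $\TP$. Let $L$ be any product of the
operators \eqref{eq.operators}, and let $C$ be a finite matrix over $R[x,y]$,
possibly with no columns. If $[\,C\mid W(\bp)\,]$ is $\TP$, then so is
$[\,C\mid W(L\bp)\,]$.
\end{lemma}

\begin{proof}
It is enough to treat the three operators separately. We number the columns of
the block $W(\bp)$ from $0$, and choose $d$ so that those beyond column $d$
vanish. The block $C$ is never touched.

1) Let $L=x$. For $k=d+1,d,\ldots,1$ in this order, replace column $k$ by $x$
times itself plus column $k-1$. Then multiply column $0$ by $x$. All these steps
are of type (C2), and by \eqref{eq.rules} they produce $W(x\bp)$.

2) Let $L=(1-y\partial)^{-1}$. The vector $\bq=L\bp$ has degree at most $d$ in
$x$ and satisfies $\bq=\bp+y\,\partial\bq$, so that
\[
   \bq^{[k]}\;=\;\bp^{[k]}+(k+1)\,y\,\bq^{[k+1]} .
\]
For $k=d,d-1,\ldots,0$ in this order, add $(k+1)y$ times column $k+1$ to column
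$k$. These steps are of type (C2), and they produce $W(\bq)$.

3) Let $L=\Phi(\partial)$. By \eqref{eq.rules} we have $W(L\bp)=W(\bp)A$, where
$A$ is lower-triangular with $A_{ij}=(i!/j!)\,\phi_{i-j}$ for $i\ge j$. By (C3)
it remains to see that $A$ is $\TP$ (compare \cite[Lemma~3.7]{PS}). Expand the
minor of $A$ with rows $i_1<\cdots<i_s$ and columns $j_1<\cdots<j_s$ as a sum
over permutations $\sigma$. Only those with $i_a\ge j_{\sigma(a)}$ for all $a$
contribute, and if there are none, the minor is zero. Each contributing term is
the corresponding term for $(\phi_{i-j})$ multiplied by the positive integer
$\prod_a \bigl(i_a!/j_{\sigma(a)}!\bigr)$, which does not depend on $\sigma$. So
the minor is a positive integer multiple of a minor of $(\phi_{i-j})$ of the
same size.
\end{proof}

\section{A recurrence for the polynomials $F_n$}\label{sec.rec}

\begin{proposition}[Recurrence for $F_n$]\label{prop.rec}
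We have $F_0=1$ and, for $n\ge0$,
\begin{equation}\label{eq.rec}
   F_{n+1}\;=\;x\,(1-y\partial)^{-1}\,\Phi(\partial)\,F_n .
\end{equation}
\end{proposition}

\begin{proof}
Weights depend only on the relative order of the labels. Hence $F_{n+1}=xG$,
where $G$ is the total weight of the forests on $\{0,1,\ldots,n\}$, with an
extra factor $x$ for each tree not containing $0$. We split these forests into
two classes.

\emph{Case 1: the vertex $0$ is a root.} Delete it, and mark the trees rooted at
its children. This is a bijection onto the forests on $[n]$ with an arbitrary
set of marked trees. The deleted edges were all proper, and the subtrees of the
remaining vertices are unchanged. So if $m$ trees are marked, the weight has
lost exactly the factor $m!\,\phi_m$. The factors $x$ belong to the unmarked
trees. This class therefore contributes
\[
   \sum_{\ell\ge m\ge0} f_{n,\ell}\binom{\ell}{m}\,m!\,\phi_m\,x^{\ell-m}
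   \;=\;\Phi(\partial)F_n .
\]

\emph{Case 2: the vertex $0$ is not a root.} Let $i$ be the root of its tree.
Cut the first edge of the path from $i$ to $0$, and mark the tree now rooted at
$i$. This is a bijection onto the forests on $\{0,1,\ldots,n\}$ with one marked
tree not containing $0$; its inverse makes the root of the tree containing $0$ a
child of the marked root. The edge that was cut is improper. The only vertex
whose subtree changes is $i$, which has no parent, so every remaining edge stays
proper or improper as it was. Hence the weight has lost exactly the factor $y$.
A forest with $k$ trees not containing $0$ can be marked in $k$ ways, and each
marking comes from a forest with $k-1$ such trees. This class therefore
contributes $y\,\partial G$.

Thus $G=\Phi(\partial)F_n+y\,\partial G$, which gives \eqref{eq.rec}.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

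Let $L=x\,(1-y\partial)^{-1}\Phi(\partial)$, and let $\bF_{a:b}$ denote the
column vector with entries $F_a,\ldots,F_b$. Proposition~\ref{prop.rec} says
that $L\,\bF_{a:b}=\bF_{a+1:b+1}$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(a) Rows $0,\ldots,N$ of $(F_{n,k})$ form the matrix $W(\bF_{0:N})$. We show by
induction on $N$ that it is $\TP$. For $N=0$ it is the single row
$(1,0,0,\ldots)$. If $W(\bF_{0:N})$ is $\TP$, then so is $W(\bF_{1:N+1})$, by
Lemma~\ref{lemma.taylor} with $C$ empty. Placing the row $(1,0,0,\ldots)$ on top
gives $W(\bF_{0:N+1})$. Every minor that uses this row is $0$, $1$, or a smaller
minor of $W(\bF_{1:N+1})$.

(b) Fix $N$ and put $\bp_m=\bF_{m:m+N}$. This is column $m$ of the Hankel
matrix, restricted to rows $0,\ldots,N$. We show by induction on $m$ that
\begin{equation}\label{eq.M}
   M_m\;=\;\bigl[\,\bp_0\mid\cdots\mid\bp_{m-1}\mid W(\bp_m)\,\bigr]
\end{equation}
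is $\TP$. For $M_0=W(\bF_{0:N})$ this is part (a). Suppose that $M_m$ is $\TP$.
The block $W(\bp_m)$ begins with the column $\bp_m$, so by (C1) the matrix
\[
   \bigl[\,\bp_0\mid\cdots\mid\bp_{m-1}\mid\bp_m\mid W(\bp_m)\,\bigr]
\]
is $\TP$. By Lemma~\ref{lemma.taylor} we may replace its last block by
$W(L\bp_m)=W(\bp_{m+1})$, and the result is $M_{m+1}$. This proves (b), because
every minor of the Hankel matrix is a minor of $M_m$ once $N$ and $m$ are large
enough.

(c) The polynomial $F_{n+1}$ is $f_{n+1,1}\,x$ plus terms of higher degree in
$x$. So an $s\times s$ minor of $(f_{n+n'+1,1})$ is the coefficient of $x^s$ in
the corresponding minor of $(F_{n+n'+1})$, which is a submatrix of the matrix
in (b).
\end{proof}

\noindent
{\bf Remark.}
Theorems~1.1--1.3 of \cite{Sokal} are the case $R=\mathbb{Q}[z]$,
$\phi_m=z^m/m!$, $r=\infty$, and specializations of it. The required hypothesis
on $\bphi$ is itself a consequence of (a). Indeed, for $y=0$ and
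$\bphi=(1,0,0,\ldots)$ we have $F_n=x^n$, so the matrix
$\bigl(\binom nk x^{n-k}\bigr)$ is totally positive. Now divide row $n$ by $n!$,
multiply column $k$ by $k!$, and rename $x$ as $z$.
\hfill$\blacksquare$

\section{Connection with the Lah and rooted-tree polynomials}
\label{sec.connection}

Nothing in this section is needed for Theorem~\ref{thm.main}.

\subsection{The generic Lah polynomials}

Setting $y=0$ leaves only the forests of increasing trees, and the
$f_{n,k}(0,\bphi)$ are the generic Lah polynomials of \cite{PS}. Put
$\psi_m=\sum_{j=0}^m\phi_j\,y^{m-j}$. Then
$(1-y\partial)^{-1}\Phi(\partial)=\sum_m\psi_m\partial^m$, so the recurrence
\eqref{eq.rec} is the same for $(y,\bphi)$ as for $(0,\bm\psi)$. Therefore
\[
   f_{n,k}(y,\bphi)\;=\;f_{n,k}(0,\bm\psi) .
\]
This is \cite[Proposition~5.2]{Sokal}. It was derived there from generating
functions, and a direct proof was asked for.

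\subsection{The generic rooted-tree polynomials}

Chen and Sokal \cite{CS} study the polynomials $T_n=\sum_k t_{n,k}\,x^k$ that
enumerate rooted trees on $\{0,1,\ldots,n\}$ (we have shifted their labels by
one). The weights are as above, except that the vertex $0$ receives $x^m$
instead of $m!\,\phi_m$ when it has $m$ children.

Suppose that the path from the root to $0$ has $j$ edges. Cut them from the top
down as in Case~2 of Proposition~\ref{prop.rec}, and then delete $0$ as in
Case~1. This is a bijection onto the forests on $[n]$ with an ordered list of
$j$ distinct trees; the unlisted trees are those that were attached to $0$.
Hence
\[
   T_n\;=\;\sum_{j\ge0}y^j\partial^jF_n\;=\;(1-y\partial)^{-1}F_n .
\]
Since $\Phi(\partial)$ commutes with $(1-y\partial)^{-1}$, it follows from
\eqref{eq.rec} that
\[
   T_0=1,\qquad T_{n+1}\;=\;(1-y\partial)^{-1}\,x\,\Phi(\partial)\,T_n .
\]
These are the same three operators in a different order, so the proofs of (a)
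and (b) apply unchanged. Under the hypothesis of Theorem~\ref{thm.main}, the
matrices $(T_n^{[k]})_{n,k\ge0}$ and $(T_{n+n'})_{n,n'\ge0}$ are therefore
coefficientwise $\TP$. At $x=0$ the first of them is $(t_{n,k})_{n,k\ge0}$, so
we recover both total-positivity results of \cite{CS} for these polynomials.

\begin{thebibliography}{99}

\bibitem{Aigner}
M.~Aigner, Catalan-like numbers and determinants,
J. Combin. Theory Ser.~A {\bf 87}, 33--51 (1999).

\bibitem{CS}
X.~Chen and A.D.~Sokal, Total positivity of some polynomial matrices that
enumerate labeled trees and forests. II.~Rooted labeled trees and partial
functional digraphs, arXiv:2302.03999.

\bibitem{DDPS}
B.~Deb, A.~Dyachenko, M.~P\'etr\'eolle and A.D.~Sokal, Lattice paths and
branched continued fractions. III.~Generalizations of the Laguerre, rook and Lah
polynomials, arXiv:2312.11081.

\bibitem{DR}
D.~Dumont and A.~Ramamonjisoa, Grammaire de Ramanujan et arbres de Cayley,
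Electron. J. Combin. {\bf 3}, no.~2, \#R17 (1996).

\bibitem{Gilmore}
T.~Gilmore, Trees, forests, and total positivity: I.~$q$-trees and $q$-forests
matrices, Electron. J. Combin. {\bf 28}, no.~3, \#P3.54 (2021).

\bibitem{MR}
R.~Mullin and G.-C.~Rota, On the foundations of combinatorial theory.
III.~Theory of binomial enumeration, in {\em Graph Theory and its Applications},
edited by B.~Harris (Academic Press, New York, 1970), pp.~167--213.

\bibitem{PS}
M.~P\'etr\'eolle and A.D.~Sokal, Lattice paths and branched continued fractions.
II.~Multivariate Lah polynomials and Lah symmetric functions,
European J. Combin. {\bf 92}, 103235 (2021), arXiv:1907.02645.

\bibitem{Shor}
P.W.~Shor, A new proof of Cayley's formula for counting labeled trees,
J. Combin. Theory Ser.~A {\bf 71}, 154--158 (1995).

\bibitem{Sokal}
A.D.~Sokal, Total positivity of some polynomial matrices that enumerate labeled
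trees and forests. I.~Forests of rooted labeled trees,
Monatsh. Math. {\bf 200}, 389--452 (2023).

\bibitem{Zeng}
J.~Zeng, A Ramanujan sequence that refines the Cayley formula for trees,
Ramanujan J. {\bf 3}, 45--54 (1999).

\bibitem{Zhu13}
B.-X.~Zhu, Log-convexity and strong $q$-log-convexity for some triangular
arrays, Adv. Appl. Math. {\bf 50}, 595--606 (2013).

\bibitem{Zhu21}
B.-X.~Zhu, Total positivity from the exponential Riordan arrays,
arXiv:2006.14485.

\bibitem{Zhu22}
B.-X.~Zhu, Coefficientwise Hankel-total positivity of the row-generating
polynomials for the output matrices of certain production matrices,
arXiv:2202.03793.

\bibitem{Zhu26}
B.-X.~Zhu, Coefficientwise Hankel-total positivity from a universal cumulant
lifting, arXiv:2611.01172.

\end{thebibliography}

\end{document}
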